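\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\disc}{\operatorname{disc}}

\title{Smoothable algebras of length at most ten}
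\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a commutative $\CC$-algebra of length $n\leq 10$ is smoothable if and only if the symmetric square of its canonical module has length at least $n$. This gives explicit Pfaffians that cut out the smoothable component of the Hilbert scheme of $n\leq 10$ points as a set, in every dimension. We also determine the Hilbert functions of the nonsmoothable local algebras in this range. The criterion fails for $n=11$. Our results extend work of Cartwright, Erman, Velasco, and Viray on eight points.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ be a commutative, associative, unital $\CC$-algebra of finite dimension $n$. We call $A$ simply an algebra, and $n$ its \defi{length}. The algebra $A$ is \defi{smoothable} if its multiplication table is a limit of multiplication tables of the reduced algebra $\CC^n$. Equivalently, for one and hence for every embedding of $\operatorname{Spec}A$ in an affine space, the resulting point of the Hilbert scheme lies on the component that contains the sets of $n$ distinct points~\cite{cevv,bj}. Recognizing the smoothable algebras is a long-standing problem in deformation theory~\cite{ie,cevv,ev,jel}. It also arises in complexity theory, because $A$ is smoothable exactly when its multiplication tensor has border rank~$n$~\cite{bl}.

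Every algebra of length at most $7$ is smoothable. In length $8$, Iarrobino and Emsalem found nonsmoothable algebras with Hilbert function $(1,4,3)$~\cite{ie}. Cartwright, Erman, Velasco, and Viray proved that no other Hilbert function occurs, and that a single Pfaffian decides smoothability~\cite{cevv}.

We solve the problem in lengths $9$ and $10$, by a criterion that does not refer to a grading or to a Hilbert function. Let $\omega_A=\Hom_\CC(A,\CC)$ be the canonical module, and let $S^2_A\omega_A$ be its symmetric square as an $A$-module. Given $\xi_1,\xi_2,\xi_3\in\omega_A$, let $M_i$ be the symmetric $n\times n$ matrix of the bilinear form $(a,a')\mapsto\xi_i(aa')$. The following is Theorem~\ref{thm:main}, written in coordinates.

\begin{thm}\label{thm:intro}
For an algebra $A$ of length $n\leq 10$, the following are equivalent.
\begin{enumerate}[\rm (1)]
\item $A$ is smoothable.
\item $\dim_\CC S^2_A\omega_A\geq n$.
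\item For all $\xi_1,\xi_2,\xi_3\in\omega_A$, the principal Pfaffians of size $2n+2$ of the matrix
\begin{equation}\label{eq:skew}
\begin{pmatrix}
0&M_3&-M_2\\ -M_3&0&M_1\\ M_2&-M_1&0
\end{pmatrix}
\end{equation}
vanish.
\end{enumerate}
\end{thm}

Condition (3) amounts to equations of degree $n+1$ in the structure constants of $A$. The bound on $n$ is sharp: Example~\ref{ex:eleven} gives nonsmoothable algebras of length $11$ that satisfy both (2) and (3).

The matrix \eqref{eq:skew} is Ottaviani's form~\cite{ott} of Strassen's equations~\cite{strassen}, and it is an exterior flattening in the terminology of Cartwright, Erman, and Oeding~\cite{ceo}. Erman and Velasco used ranks of such matrices, which they call $\kappa$-invariants, as obstructions to smoothing graded algebras~\cite{ev}. For other interpretations of the flattenings of a multiplication tensor, see~\cite{djoss}.

Conditions (2) and (3) are necessary by semicontinuity, and the work lies in constructing smoothings. We rely on the list of components of the Hilbert schemes of $9$ and $10$ points, due to Ga\l\k{a}zka, Keneshlou, and \v{S}ivic~\cite{gks}. It shows that a nonsmoothable local algebra arises by letting at most two points collide with an algebra of Hilbert function $(1,d,3)$. When there are no extra points, we obtain a smoothing from the zeros of a section of a rank~$2$ bundle on $\PP^2$. In the remaining cases we parametrize the collisions by an affine space, and we show that they can be undone without increasing the rank of \eqref{eq:skew} beyond $2n$.

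As a consequence, a nonsmoothable local algebra of length at most $10$ has a socle of dimension exactly $3$, and it has one of eight Hilbert functions, all of which occur (Corollary~\ref{cor:hilbert}). We also characterize the tensors of minimal border rank among the binding tensors in $\CC^n\otimes\CC^n\otimes\CC^n$ for $n\leq 10$ (Corollary~\ref{cor:tensors}). See~\cite{jlp} for the corresponding problem for all concise tensors with $n\leq 5$.

The closest earlier results beyond length $8$ are the following. Erman and Velasco proved that a rank condition decides smoothability for the Hilbert function $(1,5,3)$~\cite{ev}. The paper~\cite{gks} shows that local algebras of length $9$ or $10$ with a two-dimensional socle are smoothable. Theorem~\ref{thm:intro} determines, as a set, the intersection of every component found in~\cite{gks} with the smoothable component.

In \S\ref{sec:kappa} we express the rank of \eqref{eq:skew} through the canonical module. In \S\ref{sec:nets} we treat the graded algebras defined by nets of quadrics, and in \S\ref{sec:collide} we study collisions with one or two points. The main theorem and its corollaries are proved in \S\ref{sec:main}.

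\begin{remark}
We work over $\CC$ throughout. Our results are set-theoretic: we do not claim that the Pfaffians generate the ideal of the smoothable component. We use without comment that smoothability is a closed condition in flat families, and that a product of smoothable algebras is smoothable.
\end{remark}

\section{The \texorpdfstring{$\kappa$}{k}-invariant of a finite algebra}\label{sec:kappa}

Fix a three-dimensional vector space $W$ with a basis, and let $\det$ be the associated volume form. A \defi{net} on a vector space $V$ is a symmetric bilinear map $b\colon V\times V\to W$. We write $b=(b_1,b_2,b_3)$ in coordinates, and $b_\eta=\eta\circ b$ for $\eta\in W^*$. The $b_i$ may be linearly dependent.

\begin{defn}
For a net $b$ on $V$, let $\kappa(b)$ be the rank of the skew-symmetric form on $V\otimes W$ given by
\[
\Omega_b(v\otimes w,\,v'\otimes w')=\det\big(b(v,v'),w,w'\big).
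\]
\end{defn}

This is the invariant $\kappa_1$ of~\cite{ev,ceo}. The matrix of $\Omega_b$ is \eqref{eq:skew}, with $M_i$ the matrix of $b_i$. The number $\kappa(b)$ is even, lower semicontinuous, and additive on orthogonal direct sums. If $b_3=0$, then $\kappa(b)\leq 2\dim V$. For $r\times r$ matrices $B$ and $C$, block elimination gives the standard identity
\begin{equation}\label{eq:commutator}
\kappa(\Id,B,C)=2r+\rank\,[B,C].
\end{equation}

\begin{defn}
For an algebra $A$ and a triple $\xi=(\xi_1,\xi_2,\xi_3)$ in $\omega_A$, let $\kappa(A,\xi)$ be the $\kappa$-invariant of the net $(a,a')\mapsto(\xi_i(aa'))_i$ on $A$. Let $\kappa(A)$ be the maximum of $\kappa(A,\xi)$ over all $\xi$.
\end{defn}

Condition (3) of Theorem~\ref{thm:intro} says that $\kappa(A)\leq 2n$.

\begin{prop}\label{prop:symsquare}
If $\omega'\subseteq\omega_A$ is the submodule generated by $\xi_1,\xi_2,\xi_3$, then
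\[
\kappa(A,\xi)=3\dim\omega'-\dim S^2_A\omega'.
\]
\end{prop}

\begin{proof}
Let $G$ be the free $A$-module on $e_1,e_2,e_3$, and let $K$ be the kernel of the map $G\to\omega'$ sending $e_i$ to $\xi_i$. Then $\omega'\otimes_AG=(G\otimes_AG)/(K\otimes_AG)$ and $S^2_A\omega'=S^2_AG/(K\cdot G)$. We thus have an exact sequence
\[
{\textstyle\bigwedge^2_A}G\longrightarrow\omega'\otimes_AG\longrightarrow S^2_A\omega'\longrightarrow0,
\]
whose first map sends $a\,e_i\wedge e_j$ to $a\xi_i\otimes e_j-a\xi_j\otimes e_i$. The linear map $A\to\omega_A$, $a\mapsto a\xi_i$, has matrix $M_i$. Hence the first map, followed by the inclusion into $\omega_A\otimes_AG$, has matrix \eqref{eq:skew}. Counting dimensions gives the formula.
\end{proof}

\begin{prop}\label{prop:necessary}
If $A$ is smoothable of length $n$, then $\dim S^2_A\omega_A\geq n$ and $\kappa(A)\leq 2n$.
\end{prop}

\begin{proof}
For $A=\CC^n$ we have $S^2_A\omega_A\cong A$. Moreover, the net of any triple $\xi$ is an orthogonal sum of $n$ nets on lines, each with $\kappa\leq2$. It remains to see that both inequalities pass to limits. This is clear for $\kappa$. For the first inequality, note that $S^2_A\omega_A$ is the cokernel of the map
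\[
A\otimes_\CC\omega_A\otimes_\CC\omega_A\to S^2_\CC\omega_A,\qquad a\otimes\xi\otimes\xi'\mapsto(a\xi)\xi'-\xi(a\xi'),
\]
whose entries are linear in the structure constants.
\end{proof}

If $A$ is local, then the minimal number of generators of $\omega_A$ is the dimension of the socle of $A$. Also, the symmetric square of a module with $g$ minimal generators has dimension at least $\binom{g+1}2$.

\begin{lemma}\label{lem:equivalent}
Let $A$ be local of length $n\leq10$. Then $\kappa(A)>2n$ if and only if $\dim S^2_A\omega_A<n$. In that case the socle of $A$ has dimension $3$.
\end{lemma}

\begin{proof}
If $\dim S^2_A\omega_A<n\leq\binom52$, then $\omega_A$ is generated by a triple $\xi$, and $\kappa(A,\xi)>2n$ by Proposition~\ref{prop:symsquare}.

Conversely, suppose that $\kappa(A,\xi)\geq2n+2$, and let $\omega'$ be the module generated by $\xi$. By Proposition~\ref{prop:symsquare}, $\kappa(A,\xi)$ depends only on $\omega'$. If $\omega'$ were generated by two elements, we could take $\xi_3=0$ and obtain $\kappa(A,\xi)\leq2n$. So $\omega'$ has three minimal generators, and
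\[
2n+2\leq3\dim\omega'-6.
\]
For $n\leq10$ this excludes $\dim\omega'\leq n-1$. Hence $\omega'=\omega_A$, the socle has dimension $3$, and $\dim S^2_A\omega_A=3n-\kappa(A,\xi)<n$.
\end{proof}

The next lemma replaces the net on $A$ by a net on a space of dimension $n-4$.

\begin{lemma}\label{lem:socle}
Let $N$ be a maximal ideal of an algebra $A$ of length $n=r+4$, and suppose that $N=V\oplus W$ with $WN=0$. For $z,z'\in V$, let $b(z,z')$ be the $W$-component of $zz'$. Let $\xi$ be the triple of coordinates of the projection $A=\CC\oplus V\oplus W\to W$. Then $\kappa(A,\xi)=\kappa(b)+6$. In particular, $\kappa(A,\xi)\leq2n$ if and only if $\kappa(b)\leq2r+2$.
\end{lemma}

\begin{proof}
The net of $\xi$ is the orthogonal sum of $b$ and the net $(c+w,c'+w')\mapsto cw'+c'w$ on $\CC\oplus W$. For the second summand, the subspaces $\CC\otimes W$ and $W\otimes W$ are isotropic, and the pairing between them has rank $3$.
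\end{proof}

\section{Algebras defined by nets of quadrics}\label{sec:nets}

Let $V$ have dimension $r$. A net $b$ on $V$ defines a graded algebra $A_b=\CC\oplus V\oplus W$, in which the product $V\times V\to W$ is $b$. Let $\Sigma_r$ be the set of nets with $\kappa(b)\leq2r+2$. The goal of this section is the following statement.

\begin{prop}\label{prop:nets}
If $4\leq r\leq6$ and $b\in\Sigma_r$, then $A_b$ is smoothable.
\end{prop}

The cases $r=4$ and $r=5$ are due to~\cite{cevv} and~\cite{ev}, respectively. Our proof treats the three cases together. We first describe a dense subset of $\Sigma_r$. As in~\cite[\S5]{ev} and~\cite[\S5]{ceo}, this combines a bound on the locus of singular nets with a theorem of Brennan, Pinto, and Vasconcelos~\cite[Thm.~3.1]{bpv}: among pairs of symmetric $r\times r$ matrices, the commuting pairs form an irreducible variety of codimension $\binom r2$.

We also use that the skew-symmetric matrices of size $k$ and rank at most $2l\leq k$ form an irreducible variety of codimension $\binom{k-2l}2$. Under a morphism from an irreducible variety, every component of its preimage has at most this codimension.

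\begin{defn}
A net $b$ is \defi{singular} if $b_\eta$ is degenerate for every $\eta\in W^*$.
\end{defn}

\begin{lemma}\label{lem:singular}
The singular nets have codimension at least $r+1$.
\end{lemma}

\begin{proof}
Identify $V$ with the polynomials in $s$ of degree less than $r$. For a polynomial $p$ of degree at most $r$, let $b_1(f,g)$ and $b_2(f,g)$ be the coefficients of $s^{r-1}$ and $s^{2r-1}$ in $pfg$. Since $\deg pfg\leq3r-2$, the value of $b_1+cb_2$ on $(f,g)$ is the coefficient of $s^{r-1}$ in the remainder of $pfg$ modulo $s^r-c$. This form is nondegenerate when $p$ is a unit modulo $s^r-c$, which holds for general $c$ if $p\neq0$. So the nets $(b_1,b_2,0)$ form a linear space of dimension $r+1$ that meets the closed cone of singular nets only at the origin.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $4\leq r\leq6$. Consider the nets $(\Id,B,C)$ with
\begin{equation}\label{eq:param}
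B=\diag(\beta_1,\dots,\beta_r),\qquad C_{ii}=\gamma_i,\qquad C_{ij}=\frac{x_iy_j-x_jy_i}{\beta_i-\beta_j}\quad(i\neq j),
\end{equation}
where $\beta,\gamma,x,y\in\CC^r$ and the $\beta_i$ are distinct. Their $\GL(V)$-orbits form a dense subset of~$\Sigma_r$.
\end{lemma}

\begin{proof}
Each component of $\Sigma_r$ has codimension at most $\binom{r-2}2<r+1$, so it contains a nonsingular net. The component is stable under the connected group $\GL(W)$, so its general member has $b_1$ nondegenerate. By \eqref{eq:commutator}, that member lies in the orbit of some $(\Id,B,C)$ with $(B,C)$ in
\[
Y=\{(B,C)\text{ symmetric}:\rank\,[B,C]\leq2\}.
\]
Every component of $Y$ has codimension at most $\binom{r-2}2$.

Consider the map $(B,C)\mapsto([B,C],\disc B)$, where $\disc B$ is the discriminant of the characteristic polynomial. Its zero fiber is a proper closed subset of the commuting variety, so it has codimension at least $\binom r2+1$. The map is given by homogeneous polynomials, so the same bound holds for all fibers. The skew-symmetric matrices of rank at most $2$ have dimension $2r-3$. Therefore $Y\cap\{\disc B=0\}$ has codimension at least
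\[
\binom r2+1-(2r-3)=\binom{r-2}2+1.
\]
Thus $B$ has distinct eigenvalues on a dense subset of $Y$. Such a $B$ is diagonalized by an orthogonal matrix. Then $[B,C]_{ij}=(\beta_i-\beta_j)C_{ij}$, and writing $[B,C]=xy^T-yx^T$ gives \eqref{eq:param}.
\end{proof}

We use one half of Barth's correspondence between nets and vector bundles; see also~\cite{ott}. Let $\PP^2$ be the plane whose space of linear forms is $W^*$.

\begin{thm}[Barth~\cite{barth}]\label{thm:barth}
Let $b$ be a nonsingular net on $V$ such that $\kappa(b)=2r+2$ and $\dim b(v,V)\geq2$ for all $v\neq0$. Then there is a stable rank $2$ bundle $F$ on $\PP^2$ with $c_1=0$ and $c_2=r$, together with isomorphisms $H^1(F(-2))\cong V$ and $H^1(F(-1))\cong V^*$, under which multiplication by any $\eta\in W^*$ becomes $b_\eta\colon V\to V^*$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:nets}]
By Lemma~\ref{lem:dense}, we may assume that $b=(\Id,B,C)$ is given by \eqref{eq:param} with general parameters. Then $[B,C]$ has rank $2$, with image spanned by $x$ and $y$. The off-diagonal entries of $C$ are nonzero, so $B$ and $C$ have no common eigenvector. Hence Theorem~\ref{thm:barth} provides a bundle $F$. By stability and Serre duality, $H^0(F(k))=0$ for $k\leq0$ and $H^2(F(k))=0$ for $k\geq-3$.

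First, we show that $H^1(F(1))=0$. The vectors $x,y,Bx,By,Cx,Cy$ span $V$. Indeed, after scaling $\gamma$ to infinity, it suffices to check this with $\diag(\gamma)$ in place of $C$. The $r\times6$ matrix of these vectors then has rows $(x_i,y_i)\otimes(1,\beta_i,\gamma_i)$, and $r\leq6$ general such rows are independent.

Let $\eta_1,\eta_2,\eta_3$ be the coordinates on $W$, and let $L$ be the line $\eta_1=0$. Multiplication by $\eta_1$ maps $H^1(F(-2))$ onto $H^1(F(-1))$, and $H^2(F(-2))=0$. So $H^1(F(k)|_L)$ vanishes for $k=-1$, and hence for all $k\geq-1$. It follows that
\[
\eta_1^3\colon V=H^1(F(-2))\longrightarrow H^1(F(1))
\]
is surjective. For $v\in V$ we have $\eta_2v=\eta_1Bv$ and $\eta_3v=\eta_1Cv$, and therefore
\[
\eta_1^2BCv=\eta_2\eta_3v=\eta_1^2CBv.
\]
Thus $\eta_1^2$ kills $x$ and $y$. Then $\eta_1^3Bx=\eta_2\eta_1^2x=0$, and likewise for $By$, $Cx$, and $Cy$. So $H^1(F(1))=0$.

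Second, we construct a reduced algebra. The bundle $F$ is $2$-regular, so $F(2)$ is globally generated. A general section vanishes on a reduced scheme $Z$ of length $c_2(F(2))=r+4$, and gives an exact sequence
\begin{equation}\label{eq:serre}
0\to\Osh(-2)\to F\to I_Z(2)\to0.
\end{equation}
Put $R=H^0(\Osh_Z)$ and $R'=H^0(\Osh_Z(1))$. Since $H^0(I_Z(1))=0$, we may view $W^*$ as a subspace of $R'$. Twisting \eqref{eq:serre} by $-1$ and $-2$ yields exact sequences
\begin{gather*}
0\to H^1(F(-1))\to R'/W^*\xrightarrow{\ \tau\ }H^2(\Osh(-3))=\CC\to0,\\
0\to H^1(F(-2))\to R/\CC\xrightarrow{\ \pi\ }H^2(\Osh(-4))=W\to0.
\end{gather*}
We regard $\tau$ and $\pi$ as maps on $R'$ and $R$. The sequences commute with multiplication by linear forms, so $\eta(\pi(z))=\tau(\eta z)$. Writing $\widehat V=\ker\pi$, we have $V=\widehat V/\CC$. The reduced algebra $R$ degenerates to its associated graded algebra for the filtration $\CC\subset\widehat V\subset R$. This graded algebra is $A_{b'}$, where
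\[
b'_\eta(z,z')=\tau(\eta zz').
\]

Third, we show that $A_{b'}\cong A_b$. The functional $\tau$ is Serre dual to the class of the extension \eqref{eq:serre}. It is nonzero on the summand of $R'$ at each $p\in Z$. Otherwise the extension would be pulled back from $I_{Z\setminus p}(2)$ and would split near $p$, contrary to $F$ being locally free. So $\tau$ defines a perfect pairing $R\times R'\to\CC$. Under this pairing $\widehat V=(W^*)^\perp$ and $\ker\tau=1^\perp$. It therefore induces a perfect pairing between $V=\widehat V/\CC$ and $H^1(F(-1))=\ker\tau/W^*$.

Comparing with Theorem~\ref{thm:barth}, we obtain $h\in\GL(V)$ with $b'(z,z')=b(z,hz')$. Both nets are symmetric, so $b(hz,z')=b(z,hz')$. Choose a square root $g$ of $h$ that is a polynomial in $h$. Then $b'(z,z')=b(gz,gz')$, which completes the proof.
\end{proof}

\section{Collisions with one or two points}\label{sec:collide}

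We now write down families in which $j$ points run into an algebra defined by a net. For $j=1$ the construction is a form of the ray families of Casnati, Jelisiejew, and Notari~\cite{cjn}.

\begin{defn}\label{def:family}
A \defi{collision datum} of type $(d,j)$ consists of a $d$-dimensional vector space $V_0$ with a net $q$, an algebra $T$ of length $j$ with an element $t$, and linear maps $\lambda\colon V_0\to T$ and $u\colon T\to W$. Put $V=V_0\oplus T$. For $v,v'\in V_0$ and $a,a'\in T$, define
\[
\ell(v+a)=\lambda(v)+ta,\qquad b(v+a,v'+a')=q(v,v')+u\big(a\lambda(v')+a'\lambda(v)+taa'\big).
\]
The algebra of the datum is $A=\CC\oplus N$, where $N=V\oplus W$ has the product
\[
W*N=0,\qquad z*z'=\ell(z)\ell(z')+b(z,z')\in T\oplus W\quad(z,z'\in V).
\]
We call $u$ \defi{faithful} if its kernel contains no nonzero ideal of $T$.
\end{defn}

We have $b(a,z)=u(a\ell(z))$ for $a\in T$ and $z\in V$. Consequently
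\begin{equation}\label{eq:triple}
(z*z')*z''=\theta\big(\ell(z)\ell(z')\ell(z'')\big),\qquad\text{where }\theta(a)=ta+u(a).
\end{equation}
So $A$ is associative, of length $d+j+4$. Lemma~\ref{lem:socle} applies to it with $r=d+j$, and we keep the notation $\xi$ from that lemma.

\begin{lemma}\label{lem:family}
Let $A$ be the algebra of a collision datum.
\begin{enumerate}[\rm (i)]
\item $A$ is local if and only if $t$ is nilpotent.
\item If $u$ is faithful and $\Ann(N)=W$, then $\xi$ generates $\omega_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A product of $k\geq3$ elements of $N$ lies in $\theta(t^{k-3}T)$. So $N$ is nilpotent if $t$ is. Conversely, the map $z\mapsto t\ell(z)$, extended by zero on $W$, is a multiplicative map $N\to T$ whose image contains $t^2$. This proves (i).

For (ii), it suffices to show that any ideal $J$ contained in $\CC\oplus V$ is zero. Multiplying by $W$ shows that $J\subseteq V$. For $z\in J$, multiplying by $V$ shows that $b(z,V)=0$. In particular $u(T\ell(z))=0$, so $\ell(z)=0$. Hence $z\in\Ann(N)\cap V=0$.
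\end{proof}

For $j=1$ we take $T=\CC$. For $j=2$ we take $T=\CC[s]/(s^2-cs)$ with basis $1,s$, and we treat $c$ as a parameter. The data of type $(d,j)$ are then the points of an affine space. Let $P_{d,j}$ be the subset on which $\lambda\neq0$ and $u$ is faithful. It is open, because $u$ is faithful exactly when the map $T\to\Hom_\CC(T,W)$, $a\mapsto u(a\,\cdot\,)$, is injective. Let $D_{d,j}\subseteq P_{d,j}$ be the locus where $\kappa(b)\leq2(d+j)+2$.

\begin{prop}\label{prop:split}
If $(d,j)$ is $(4,1)$, $(5,1)$, or $(4,2)$, then the data whose algebra is not local are dense in $D_{d,j}$.
\end{prop}

The proof compares two estimates of codimension.

\begin{lemma}\label{lem:upper}
Let $d\geq4$ and $j\in\{1,2\}$. Every component of $D_{d,j}$ has codimension at most $\binom{d-2}2$ in $P_{d,j}$.
\end{lemma}

\begin{proof}
Define $\Delta\in T\otimes T$ by $\Delta=1\otimes1$ if $j=1$, and by $\Delta=s\otimes1+1\otimes s-c\,(1\otimes1)$ if $j=2$. This tensor is symmetric and nondegenerate, and $(a\otimes1)\Delta=(1\otimes a)\Delta$ for all $a\in T$. Denote the common value by $a\Delta$; it is again symmetric. Writing $\Delta=\sum_i\delta_i\otimes\delta_i'$, set
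\[
k_a=(1\otimes u)(a\Delta)=\sum_ia\delta_i\otimes u(\delta_i')\in V\otimes W.
\]
For $z\in V$ and $w\in W$,
\[
\Omega_b(k_a,z\otimes w)=\sum_i\det\big(u(a\ell(z)\delta_i),u(\delta_i'),w\big)=0,
\]
because $a\ell(z)\Delta$ is symmetric. We also have $k_a=\sum_i\delta_i\otimes u(a\delta_i')$. So $k_a=0$ implies $u(aT)=0$, and hence $a=0$.

The $k_a$ therefore span a subbundle of rank $j$ in the kernel of $\Omega_b$ over $P_{d,j}$. The form descends to a bundle of rank $3d+2j$, and $D_{d,j}$ is the locus where the descended form has corank at least $d-2$.
\end{proof}

\begin{lemma}\label{lem:lower}
For $d=4,5$, the locus $D_{d,1}\cap\{t=0\}$ has codimension at least $\binom{d-2}2$ in $P_{d,1}\cap\{t=0\}$.
\end{lemma}

\begin{proof}
We fix $\lambda$ and $u$ and vary $q$. Identify $u$ with the vector $u(1)\neq0$. Let $V_1=\ker\lambda$, choose $x\in V_0$ with $\lambda(x)=1$, and let $y\in V$ be the element $1\in T$. Then $b(y,x)=u$, while $b(y,y)=0$ and $b(y,V_1)=0$. So $y\otimes W$ is isotropic, and its orthogonal complement is
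\[
(y\otimes W)\oplus\CC(x\otimes u)\oplus(V_1\otimes W),
\]
which has codimension $2$. Hence $\kappa(b)$ is $4$ plus the rank of $\Omega_b$ on $\CC(x\otimes u)\oplus(V_1\otimes W)$.

Let $q_1$ be the restriction of $q$ to $V_1$. The last form is $\Omega_{q_1}$, bordered by the functional $\rho(v\otimes w)=\det(q(x,v),u,w)$. Thus
\[
\kappa(b)=\begin{cases}\kappa(q_1)+4&\text{if $\rho$ vanishes on $\ker\Omega_{q_1}$,}\\ \kappa(q_1)+6&\text{otherwise.}\end{cases}
\]
The linear map $q\mapsto(q_1,\rho)$ is onto the space of pairs consisting of a net on $V_1$ and a functional vanishing on $V_1\otimes u$.

The kernel of $\Omega_{q_1}$ meets $V_1\otimes u$ nontrivially only if $q_1(v,V_1)\subseteq\CC u$ for some $v\neq0$. Such nets have codimension at least $2(d-1)-(d-2)=d>\binom{d-2}2$, so we may discard them. For any other $q_1$, the vanishing of $\rho$ on $\ker\Omega_{q_1}$ imposes $\dim\ker\Omega_{q_1}$ independent conditions.

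Let $d=4$. By \eqref{eq:commutator}, a general $q_1$ has $\kappa(q_1)=8$ and a one-dimensional kernel. A general $\rho$ then gives $\kappa(b)=14>12$.

Let $d=5$, so that membership in $D_{5,1}$ means $\kappa(b)\leq14$. A general $q_1$ has $\kappa(q_1)=12$, which is too large. The nets with $\kappa(q_1)=10$ thus have codimension at least $1$, and over them $\rho$ must satisfy two conditions. The nets with $\kappa(q_1)\leq8$ have codimension at least $5$. Indeed, the singular ones are covered by Lemma~\ref{lem:singular}. By \eqref{eq:commutator}, the nonsingular ones correspond to commuting pairs of symmetric $4\times4$ matrices, which have codimension $6$. In all cases the codimension is at least $3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
By Lemma~\ref{lem:family}(i), we must show that no component of $D_{d,j}$ lies in the closed set where $t$ is nilpotent. For $j=1$, such a component would have codimension at least $\binom{d-2}2+1$ by Lemma~\ref{lem:lower}, contradicting Lemma~\ref{lem:upper}. For $j=2$, the element $t=t_0+t_1s$ is nilpotent exactly when $t_0=ct_1=0$. This set has codimension $2$, whereas the components of $D_{4,2}$ have codimension at most $1$.
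\end{proof}

\section{Smoothable algebras of length at most ten}\label{sec:main}

We can now prove that the necessary conditions of Proposition~\ref{prop:necessary} are sufficient in small length.

\begin{thm}\label{thm:main}
For an algebra $A$ of length $n\leq10$, the following are equivalent: $A$ is smoothable; $\dim S^2_A\omega_A\geq n$; $\kappa(A)\leq2n$.
\end{thm}

The plan is to show that a nonsmoothable local algebra belongs to one of the families of \S\ref{sec:nets} and \S\ref{sec:collide}, and then to use Proposition~\ref{prop:split} to induct on the length. We first illustrate the criterion on an algebra whose maximal ideal has nonzero cube.

\begin{example}\label{ex:nine}
Let
\[
A=\CC[x,y,z,w]/(xz,\ xw,\ yz,\ yw,\ z^2-y^2,\ zw-xy,\ w^2-x^3).
\]
This algebra has length $9$ and Hilbert function $(1,4,3,1)$. Its socle $W$ has basis $z^2,zw,w^2$. Take $V=\langle z,w\rangle\oplus\langle x,y,x^2\rangle$. The two summands are orthogonal for the net $b$ of Lemma~\ref{lem:socle}, and their $\kappa$-invariants are $6$ and $8$. Hence $\kappa(A,\xi)=20$ and $\dim S^2_A\omega_A=7$, so $A$ is not smoothable.
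\end{example}

Every component of a Hilbert scheme of points is generically a product of elementary components, that is, of components that parametrize local algebras. There are no elementary components in lengths $2$ through $7$. In lengths $8$, $9$, and $10$, the only ones are the closures of the loci with Hilbert function $(1,4,3)$, $(1,5,3)$, and $(1,6,3)$; see~\cite{cevv} and~\cite[Thm.~4.15]{gks}. We use this in the following form.

\begin{thm}[\cite{cevv,gks}]\label{thm:components}
Every nonsmoothable algebra of length $n\leq10$ is a limit of algebras $A'\times\CC^i$, where $A'$ is local with Hilbert function $(1,d,3)$, $d\geq4$, and $d+i+4=n$. In particular, $n\geq8$.
\end{thm}

\begin{lemma}\label{lem:flag}
Let $(A,\mm)$ be a nonsmoothable local algebra of length $n\leq10$. Then its socle contains a three-dimensional subspace $W$ such that
\[
\dim(\mm^2+W)/W\leq n-8\qquad\text{and}\qquad\dim\mm/\{z\in\mm:z\mm\subseteq W\}\leq n-8.
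\]
\end{lemma}

\begin{proof}
Consider the algebras of length $n$ that have an ideal $N$ of codimension $1$ and a three-dimensional subspace $W\subseteq N$, such that $WN=0$ and the two inequalities hold with $N$ in place of $\mm$. These are closed conditions on the multiplication table and the flag $W\subseteq N$. Flag varieties are projective, so these algebras form a closed set. It contains each algebra $A'\times\CC^i$ of Theorem~\ref{thm:components}: take $N=\mm_{A'}\times\CC^i$ and $W=\mm_{A'}^2$. Hence it contains $A$, for which necessarily $N=\mm$.
\end{proof}

\begin{lemma}\label{lem:graded}
Every local algebra with Hilbert function $(1,4,4)$, $(1,4,5)$, or $(1,5,4)$ is smoothable.
\end{lemma}

\begin{proof}
An algebra with Hilbert function $(1,d,e)$ is given by an $e$-dimensional space $U$ of quadratic forms in $d$ variables. We may take $U$ general, so that the socle is $\mm^2=U^*$. If the algebra is not smoothable, then by Lemma~\ref{lem:flag} the $(e-3)$-dimensional space $W^\perp\subseteq U$ consists of forms in the same $n-8$ variables.

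For $(d,e)=(4,4)$, this means that $U$ contains a square. The same holds for $(4,5)$, because every pencil of binary quadrics contains a square. But the squares form a threefold in $\PP^9$, which misses a general $\PP^3$ or $\PP^4$. For $(5,4)$, the space $U$ contains a form of rank at most $2$. These forms make up a variety of dimension $8$ in $\PP^{14}$, which misses a general $\PP^3$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $(A,\mm)$ be a nonsmoothable local algebra of length $n\leq10$.
\begin{enumerate}[\rm (i)]
\item If $\mm^3=0$, then $A\cong A_b$ for a net $b$ on a space of dimension $4$, $5$, or $6$.
\item If $\mm^3\neq0$, then $A$ is the algebra of a collision datum of type $(4,1)$, $(5,1)$, or $(4,2)$ for which $\ell$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\mm^3=0$. Lemma~\ref{lem:flag} gives $\dim\mm^2\leq n-5$, and then Lemma~\ref{lem:graded} gives $\dim\mm^2\leq3$. Since the socle has dimension at least $3$, we can choose a three-dimensional $W$ between $\mm^2$ and the socle. This proves (i).

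Suppose that $\mm^3\neq0$. Take $W$ as in Lemma~\ref{lem:flag} and write $\mm=V\oplus W$. The product of $z,z'\in V$ has the form $z*z'=\mu(z,z')+b(z,z')$, with $\mu(z,z')\in V$ and $b(z,z')\in W$. Here $\mu\neq0$. Let $\ell\colon V\to T$ be the quotient by the subspace $\{z:\mu(z,V)=0\}$. Then $\mu$ induces a linear map $S^2T\to V$. Both its rank and $\dim T$ are at most $n-8\leq2$.

We claim that this rank equals $\dim T$. If not, then $\mu=Q\otimes y$ with $y\in V$ and $Q$ a quadratic form of rank $2$. The triple product $Q(z,z')\,(y*z'')$ is symmetric in $z,z',z''$. This forces $y*V=0$, since otherwise $Q$ would be the square of a linear form. But then $\mm^3=0$.

So the kernel of $S^2T\to V$ is zero if $\dim T=1$, and it is spanned by one binary quadric if $\dim T=2$. The multiplication maps of $\CC^2$ and $\CC[s]/(s^2)$ have kernels spanned by quadrics of rank $2$ and $1$, respectively. We can therefore make $T$ into an algebra so that
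\[
\mu(z,z')=\iota\big(\ell(z)\ell(z')\big)
\]
for an injective linear map $\iota\colon T\to V$.

Choose $z_1\in V$ with $\ell(z_1)=1$. If $\ell(z')=a$, then the identity $(z'*z_1)*z=(z'*z)*z_1$ reads
\[
\iota(a)*z=\iota(a\ell(z))*z_1.
\]
Its $V$-component, for $a=1$, shows that $\ell\circ\iota$ is multiplication by $t=\ell(\iota(1))$. Its $W$-component shows that $b(\iota(a),z)=u(a\ell(z))$, where $u(a)=b(\iota(a),z_1)$. Let $V_0$ be a complement of $\iota(T)$ in $V$, and let $\lambda$ and $q$ be the restrictions of $\ell$ and $b$ to $V_0$. This is a collision datum with algebra $A$. Its type $(d,j)$ satisfies $1\leq j\leq n-8$ and $d+j=n-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first reduce to local algebras. If all local factors of $A$ have length at most $7$, then $A$ is smoothable and Proposition~\ref{prop:necessary} applies. Otherwise $A=A_0\times A_1$, with $A_0$ local and $A_1$ of length $n_1\leq2$. The algebra $A_1$ is smoothable and Gorenstein. Hence
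\begin{equation}\label{eq:product}
\dim S^2_A\omega_A=\dim S^2_{A_0}\omega_{A_0}+n_1\qquad\text{and}\qquad\kappa(A)=\kappa(A_0)+2n_1.
\end{equation}
So each of the two inequalities holds for $A$ if and only if it holds for $A_0$. By Proposition~\ref{prop:necessary} and Lemma~\ref{lem:equivalent}, it remains to prove that a local algebra of length $n\leq10$ with $\kappa(A)\leq2n$ is smoothable. We use induction on $n$.

The inductive hypothesis has the following consequence.
\begin{itemize}
\item[$(*)$] Let $A'=\CC\oplus N$ be the algebra of a collision datum, of length $n$. If $A'$ is neither local nor smoothable, then $\Ann(N)=W$ and $\dim S^2_{A'}\omega_{A'}<n$.
\end{itemize}
Indeed, the local factor $A'_N$ has length at least $4$, so the other factors have length at most $6$ and are smoothable. Thus $A'_N$ is nonsmoothable, of length between $8$ and $n-1$. By induction it satisfies the conditions of Lemma~\ref{lem:equivalent}. So its socle $\Ann(N)$ has dimension $3$, and \eqref{eq:product} gives the inequality.

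Now let $(A,\mm)$ be local with $\kappa(A)\leq2n$, and suppose that $A$ is not smoothable. Present $A$ as in Lemma~\ref{lem:normal}. By Lemma~\ref{lem:socle}, we have $\kappa(b)\leq2r+2$, where $r=n-4$. In case (i), this contradicts Proposition~\ref{prop:nets}. So $A$ is the algebra of a collision datum as in case (ii). Since $t$ is nilpotent and $\ell$ is surjective, $\lambda\neq0$.

Suppose first that $u$ is faithful, so that the datum lies in $D_{d,j}$. Let $A'$ be a nonlocal algebra coming from a point of $D_{d,j}$. If $A'$ were not smoothable, then $\xi$ would generate $\omega_{A'}$ by $(*)$ and Lemma~\ref{lem:family}(ii). Proposition~\ref{prop:symsquare} and Lemma~\ref{lem:socle} would then give
\[
\dim S^2_{A'}\omega_{A'}=3n-\kappa(A',\xi)\geq n,
\]
contradicting $(*)$. So all such $A'$ are smoothable. By Proposition~\ref{prop:split}, $A$ is smoothable as well, a contradiction.

Suppose next that $u$ is not faithful. If $j=1$, then $u=0$ and $t=0$, so $\mm^3=0$ by \eqref{eq:triple}. Hence $j=2$, and $u$ vanishes on a one-dimensional ideal of $T$. Write $T=\CC[s]/(s^2-cs)$ so that this ideal is $(s-c)$. Then
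\[
u(f)=f(c)\,u_0\qquad\text{and}\qquad t=t_1s
\]
for some $u_0\in W$ and $t_1\in\CC$. Let $c$ and $t_1$ vary in these formulas, keeping $u_0$, $q$, and the coordinates of $\lambda$ fixed. In every member of this family, the element $s-c\in T$ lies in $\Ann(N)$, so $\Ann(N)\neq W$. The members with $ct_1\neq0$ are not local, so they are smoothable by $(*)$. Hence $A$ is smoothable, and this contradiction completes the proof.
\end{proof}

\begin{cor}\label{cor:hilbert}
A nonsmoothable local algebra of length at most $10$ has a three-dimensional socle. The Hilbert functions of these algebras are exactly the following:
\[
\begin{array}{c|l}
\text{length}&\text{Hilbert functions}\\ \hline
8&(1,4,3)\\
9&(1,5,3),\ (1,4,3,1)\\
10&(1,6,3),\ (1,5,3,1),\ (1,4,4,1),\ (1,4,3,2),\ (1,4,3,1,1)
\end{array}
\]
\end{cor}

\begin{proof}
Let $(A,\mm)$ be such an algebra. Its socle $W$ has dimension $3$ by Theorem~\ref{thm:main} and Lemma~\ref{lem:equivalent}. We claim that $W\subseteq\mm^2$. Otherwise we could choose $V$ and the basis of $W$ in Lemma~\ref{lem:socle} so that $\xi_3$ vanishes on $\mm^2$. Then $b_3=0$, so $\kappa(A,\xi)\leq2n$. Since $\xi$ generates $\omega_A$, we would get $\dim S^2_A\omega_A\geq n$.

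If $\mm^3=0$, the Hilbert function is therefore $(1,n-4,3)$. Otherwise Lemma~\ref{lem:normal} and \eqref{eq:triple} give
\[
\mm^2=T\oplus W,\qquad\mm^3=\theta(T)\neq0,\qquad\mm^4=\theta(tT),
\]
and these leave only the functions in the table.

To see that each function occurs, we exhibit data with $\kappa(b)>2r+2$. The resulting algebras are nonsmoothable, so the formulas above compute their Hilbert functions. For $(1,r,3)$ a general net works, by \eqref{eq:commutator}. For $(1,d,3,1)$ we use Lemma~\ref{lem:lower}.

For $(1,4,3,1,1)$, take $T=\CC[s]/(s^2)$, $t=s$, $u(1)=0$, $u(s)\neq0$, and $\lambda(V_0)=\CC\cdot1$. Then $b$ is the orthogonal sum of a nonzero net on the line $\CC\cdot1$ and the net on $V_0\oplus\CC s$ of a datum of type $(4,1)$ with $t=0$. For general $q$ we get $\kappa(b)=2+14$.

Finally, take $T=\CC^2$ with idempotents $e_1,e_2$, and take $t=0$ and $u_i=u(e_i)\neq0$. Let $V_0=\langle x_1,x_2\rangle\oplus V_1$, with $\lambda(x_i)=e_i$ and $\lambda(V_1)=0$. As in Lemma~\ref{lem:lower}, $\kappa(b)$ is $8$ plus the rank of $\Omega_b$ on $\langle x_1\otimes u_1,x_2\otimes u_2\rangle\oplus(V_1\otimes W)$. Choose $q(x_1,x_2)=0$, and choose $q$ on $V_1$ so that the form on $V_1\otimes W$ is nondegenerate. The two bordering functionals vary freely in two four-dimensional subspaces of a six-dimensional symplectic space, so they can be chosen not orthogonal. Then $\kappa(b)=16$. The Hilbert function is $(1,4,3,2)$ if $u_1$ and $u_2$ are independent, and $(1,4,4,1)$ if $u_1=u_2$.
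\end{proof}

View a tensor in $\CC^n\otimes\CC^n\otimes\CC^n$ as a bilinear map $\phi\colon\CC^n\times\CC^n\to\CC^n$. It is \defi{binding} if $\phi(v,\cdot)$ and $\phi(\cdot,v')$ are invertible for some $v$ and $v'$~\cite{bl}. A \defi{slice} is a matrix obtained by contracting one of the three factors with a linear form.

\begin{cor}\label{cor:tensors}
Let $n\leq10$. A binding tensor has border rank $n$ if and only if the matrix \eqref{eq:skew} has rank at most $2n$ whenever $M_1,M_2,M_3$ are slices along the same factor.
\end{cor}

\begin{proof}
For a tensor of rank one the matrix \eqref{eq:skew} has rank at most $2$, so the condition is necessary. Conversely, after a change of bases, a binding tensor is a bilinear product on $\CC^n$ with a two-sided unit. Its slices along the first factor are the left multiplications. The identity \eqref{eq:commutator} does not require symmetric matrices, so these operators commute: $a(a'a'')=a'(aa'')$. Taking $a''=1$ gives commutativity, and associativity follows. The condition along the third factor now says that the resulting algebra has $\kappa\leq2n$. By Theorem~\ref{thm:main}, the tensor is a limit of tensors of rank $n$. Its border rank is not smaller, since it has an invertible slice.
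\end{proof}

Neither Theorem~\ref{thm:main} nor Corollary~\ref{cor:tensors} extends to $n=11$.

\begin{example}\label{ex:eleven}
The subschemes of $\Aff^5$ with local Hilbert function $(1,5,5)$ are parametrized by $\Gr(5,15)\times\Aff^5$, which has dimension $55$. The smoothable component of $\Hilb^{11}(\Aff^5)$ also has dimension $55$, and its general point is a reduced scheme. So a general algebra $(A,\mm)$ with this Hilbert function is not smoothable.

On the other hand, $\omega_A$ has five minimal generators, so $\dim S^2_A\omega_A\geq15$. Since $\mm\omega_A$ has dimension $6$, any triple $\xi$ generates a module of dimension at most $9$. As in the proof of Lemma~\ref{lem:equivalent}, either this module has at most two minimal generators and $\kappa(A,\xi)\leq22$, or $\kappa(A,\xi)\leq27-6$. Thus $\kappa(A)\leq22$. The rank conditions along the other two factors hold because multiplication operators commute. Nevertheless, the multiplication tensor of $A$ has border rank greater than $11$ by~\cite{bl}.
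\end{example}

\begin{thebibliography}{99}

\bibitem{barth}
W.~Barth, Moduli of vector bundles on the projective plane, \emph{Invent. Math.} 42 (1977), 63--91.

\bibitem{bl}
M.~Bl\"aser and V.~Lysikov, On degeneration of tensors and algebras, in \emph{41st International Symposium on Mathematical Foundations of Computer Science}, LIPIcs 58 (2016), Art.~19.

\bibitem{bpv}
J.~P. Brennan, M.~V. Pinto, and W.~V. Vasconcelos, The Jacobian module of a Lie algebra, \emph{Trans. Amer. Math. Soc.} 321 (1990), 183--196.

\bibitem{bj}
J.~Buczy\'nski and J.~Jelisiejew, Finite schemes and secant varieties over arbitrary characteristic, \emph{Differential Geom. Appl.} 55 (2017), 13--67.

\bibitem{ceo}
D.~Cartwright, D.~Erman, and L.~Oeding, Secant varieties of $\PP^2\times\PP^n$ embedded by $\Osh(1,2)$, \emph{J. Lond. Math. Soc.} 85 (2012), 121--141.

\bibitem{cevv}
D.~Cartwright, D.~Erman, M.~Velasco, and B.~Viray, Hilbert schemes of 8 points, \emph{Algebra Number Theory} 3 (2009), 763--795.

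\bibitem{cjn}
G.~Casnati, J.~Jelisiejew, and R.~Notari, Irreducibility of the Gorenstein loci of Hilbert schemes via ray families, \emph{Algebra Number Theory} 9 (2015), 1525--1570.

\bibitem{djoss}
M.~Dole\v{z}\'alek, J.~Jagie\l\l a, P.~Oszer, T.~Seynnaeve, and C.~Stastny, Geometric and homological interpretations of tensor flattenings, arXiv:2610.17875.

\bibitem{ev}
D.~Erman and M.~Velasco, A syzygetic approach to the smoothability of zero-dimensional schemes, \emph{Adv. Math.} 224 (2010), 1143--1166.

\bibitem{gks}
M.~Ga\l\k{a}zka, H.~Keneshlou, and K.~\v{S}ivic, Components of Hilbert schemes of low degree and smoothable algebras, arXiv:2512.09428.

\bibitem{ie}
A.~Iarrobino and J.~Emsalem, Some zero-dimensional generic singularities; finite algebras having small tangent space, \emph{Compositio Math.} 36 (1978), 145--188.

\bibitem{jel}
J.~Jelisiejew, Open problems in deformations of Artinian algebras, Hilbert schemes and around, arXiv:2307.08777.

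\bibitem{jlp}
J.~Jelisiejew, J.~M. Landsberg, and A.~Pal, Concise tensors of minimal border rank, \emph{Math. Ann.} 388 (2024), 2473--2517.

\bibitem{ott}
G.~Ottaviani, Symplectic bundles on the plane, secant varieties and L\"uroth quartics revisited, in \emph{Vector bundles and low codimensional subvarieties}, Quad. Mat. 21 (2007), 315--352.

\bibitem{strassen}
V.~Strassen, Rank and optimal computation of generic tensors, \emph{Linear Algebra Appl.} 52/53 (1983), 645--685.

\end{thebibliography}
\end{document}
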